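\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\overline{M}}
\newcommand{\Mn}{\overline{M}_{0,n}}
\DeclareMathOperator{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divisor}{div}

\begin{document}

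\title{Divisors and units on logarithmic mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kennedy-Hunt, Nabijou, Shafi and Zheng used test curves to compute the rational class and Picard groups of the space of genus zero stable logarithmic maps to projective space relative a hyperplane. We give a short proof by unique factorisation. Up to codimension two, the interior of the moduli space is the complement of a hyperplane arrangement. Each hyperplane gives one relation, and each relation eliminates one boundary divisor. The argument works with integer coefficients and shows that the class group is free.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Let $H \subseteq \PP^r$ be a hyperplane, with $r \geqslant 2$, and let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be a list of $n \geqslant 3$ non-negative integers with sum $d \geqslant 1$. We work over an algebraically closed field $\Bbbk$ of characteristic zero, and write
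\[ \M = \overline{M}_{0,\alpha}(\PP^r|H) \]
for the Deligne--Mumford stack of genus zero stable logmaps with tangency orders $\alpha$ along $H$ \cite{GS,Chen,AC}. Its \textbf{interior} $U$ consists of the maps $f \colon \PP^1 \to \PP^r$ with $f^\star H = \sum_i \alpha_i x_i$, where $x_1,\ldots,x_n$ are the markings. The \textbf{boundary divisors} are the irreducible components of $\M \setminus U$.

\subsection{Class group} The number $N(\alpha)$ of boundary divisors is a count of tropical types, and depends only on $\alpha$ (Proposition~\ref{prop: strata}). Among these divisors are the \textbf{aliens} $D_{ij}$, for $1 \leqslant i<j \leqslant n$. At a general point of $D_{ij}$ the source curve has two components, one of which is contracted and carries exactly the markings $x_i$ and $x_j$. Set
\[ P = \{ (i,j) : 2 \leqslant i < j \leqslant n \} \setminus \{(2,3)\}, \qquad |P| = \binom{n-1}{2}-1. \]

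\begin{customthm}{Y}[Theorem~\ref{thm: main}] The class group $\Cl(\M)$ is free, with basis the boundary divisors other than the $D_{ij}$ for $(i,j) \in P$. Its rank is therefore
\[ N(\alpha) - \binom{n-1}{2}+1, \]
which is independent of $r$. The relations among the boundary divisors are generated by the pullbacks of the WDVV relations on $\Mn$.
\end{customthm}

Tensoring with $\Q$ gives the main theorem of Kennedy-Hunt, Nabijou, Shafi and Zheng \cite[Theorem~Y]{KNSZ}, whose terminology and lettering we follow. The basis is theirs: it consists of $D_{12},\ldots,D_{1n},D_{23}$ and all the non-alien boundary divisors, which they call airborne and terrestrial.

\subsection{Picard group} Let $\Sigma_{0,\alpha}$ be the moduli space of stable tropical maps to $\R_{\geqslant 0}$ (Section~\ref{sec: local}). Restricting to Cartier divisors gives an integral form of \cite[Theorem~Z]{KNSZ}.

\begin{customthm}{Z}[Theorem~\ref{thm: Picard}] $\Pic(\M)$ is the group of integral piecewise-linear functions on $\Sigma_{0,\alpha}$, modulo the pullbacks of the WDVV relations.
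\end{customthm}

\subsection{Strategy} The only earlier proof we know is that of \cite{KNSZ}. Following Pandharipande's treatment of ordinary stable maps \cite{Pan}, it rules out relations by intersecting them with test curves. For each terrestrial divisor this requires a complete family of logarithmic maps, built on a blowup of $\PP^1 \times \PP^1$ which is in general singular.

We instead list the relations. A relation among boundary divisors is the divisor of a unit on $U$. Place $x_1,x_2,x_3$ at $\infty,0,1$. Then $U$ is obtained from an affine space by deleting the hyperplanes
\[ x_i = x_j, \qquad (i,j) \in P, \]
together with the locus where the map has a basepoint. The basepoint locus has codimension $r \geqslant 2$, so the units are the monomials in the differences $x_j-x_i$. These are products of cross-ratios, which accounts for WDVV. Among the aliens indexed by $P$, the divisor of $x_j-x_i$ involves only $D_{ij}$, which accounts for the basis. We never need an order of vanishing along any other boundary divisor.

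This argument occupies Sections~\ref{sec: units}--\ref{sec: basis} and replaces \cite[Section~2, Sections~3.1--3.3 and Appendix~A]{KNSZ}. It uses no test curves, no classification of the shapes of boundary divisors, and no knowledge of $\Pic(\Mn)$.

Reading off boundary relations from units is a classical device. Bae and Schmitt \cite{BS} derive the WDVV relations on spaces of rational curves in this way, in the language of higher Chow groups; see also Newman \cite{New}. A cohomological version is due to Petersen \cite{Pet}, and is applied to multiscale differentials by Devkota \cite{Dev}. The parametrisations in Section~\ref{sec: generators} and the passage from Theorem~Y to Theorem~Z are adapted from \cite{KNSZ}, and are proved again here. What we add is the computation of the units on $U$ and their matching with aliens.

\subsection{Outlook} The theorems above settle the case of divisors in \cite[Problem~0.5]{KNSZ}, which asks about integer coefficients. On the other hand, the test curves of \cite{KNSZ} also give a lower bound for the rank of the Chow group of $1$-cycles, and our method does not recover this.

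\subsection{Outline} Section~\ref{sec: generators} indexes the boundary divisors and puts coordinates on the interior. Section~\ref{sec: relations} computes the units and deduces both theorems.

\section{Generators} \label{sec: generators}

\subsection{Local structure} \label{sec: local} We recall the general theory that we use; see \cite[Section~1]{GS} and \cite[Section~2]{ACGS}.

A \textbf{stable tropical map} is a metric tree $\Gamma$ with $n$ labelled legs, together with a continuous function $h \colon \Gamma \to \R_{\geqslant 0}$ which is linear of integer slope on each edge and of slope $\alpha_i$ on the $i$th leg. At each vertex $v$ the sum $d_v$ of the outgoing slopes must be non-negative, and positive if $v$ has valence less than three. Its \textbf{type} $\tau$ records the labelled tree, the slopes, and the set of vertices at which $h$ vanishes.

The edge lengths $\ell_e$ and the values $h(v)$ identify the tropical maps of type $\tau$ with the relative interior of a rational polyhedral cone $\sigma_\tau$, whose faces again correspond to types. These cones glue to form $\Sigma_{0,\alpha}$. Let $Q_\tau$ be the monoid of non-negative integral linear functions on $\sigma_\tau$. We use two standard facts.

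\begin{itemize}
\item \textbf{Basicness} \cite[Sections~1.4--1.5]{GS}. A stable logarithmic map over a logarithmic point has a type $\tau$, in which $\Gamma$ is the dual graph and $d_v$ is the degree on the component indexed by $v$. It is basic, that is, it defines a point of $\M$, exactly when the natural map from $Q_\tau$ to the characteristic monoid of the base is an isomorphism.\smallskip

\item \textbf{Local model.} \'Etale locally near a point of type $\tau$, there is a strict smooth morphism
\begin{equation} \label{eqn: chart} \M \to \Spec \Bbbk[Q_\tau]. \end{equation}
The points lying over the torus orbit of a face of $\sigma_\tau$ have the type of that face.
\end{itemize}

The second fact expresses logarithmic smoothness \cite[Section~IV.3.3]{Ogus}. This holds because the obstruction space of \cite[Section~5]{GS} is $H^1(C,f^\star T_{\PP^r}(-\log H)) = H^1(C,f^\star \OO(1))^{\oplus r}$, which vanishes in genus zero. In particular $\M$ is normal, $U$ is dense, and $\M \setminus U$ has pure codimension one.

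By $\Cl(\M)$ we mean the free abelian group on the integral closed substacks of codimension one, modulo divisors of rational functions. Orders of vanishing and the Cartier condition are read on \'etale charts.

\subsection{Boundary} The next result gives names to the boundary divisors and shows that their number is independent of $r$. The proof is that of \cite[Theorem~X]{KNSZ}, with a single parameter space in place of a tower of stacks.

\begin{proposition} \label{prop: strata} For each type $\tau$, the locus $M_\tau \subseteq \M$ of maps of that type is nonempty and irreducible. Taking closures gives a bijection $\rho \mapsto D_\rho$ from types with one-dimensional cone to boundary divisors.
\end{proposition}

\begin{proof} Let $E$ be the edge set of $\Gamma$. Let $S$ be the irreducible variety parametrising the following choices: for each vertex, distinct points of $\Aaff^1$ indexed by the adjacent edges and legs; and for each $e \in E$, a scalar $\lambda_e \in \Gm$. Gluing copies of $\PP^1$ gives a family $\pi \colon C \to S$ of marked curves with dual graph $\Gamma$. The canonical logarithmic structure which it induces on $S$ is $\N^E \oplus \OO_S^\times$, since the coordinates trivialise the tangent lines to the branches at each node. Change base along
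\[ \N^E \oplus \OO_S^\times \to Q_\tau \oplus \OO_S^\times, \qquad e \mapsto (\ell_e,\lambda_e). \]
Every logarithmic curve is pulled back from the canonical structure on its underlying curve \cite{Kato}, \cite[Appendix~A]{GS}. So every logarithmic curve over $(\Spec \Bbbk,Q_\tau)$ with dual graph $\Gamma$ and edge lengths $\ell_e$ occurs as a fibre of $\pi$.

The values $h(v) \in Q_\tau$ and the slopes define a section of the characteristic sheaf of $C$. This gives a line bundle with section $(L,f_0)$, of multidegree $(d_v)$ on each fibre. A logarithmic map from a fibre to $(\PP^r|H)$ inducing this section amounts to sections $f_1,\ldots,f_r$ of $L$ on that fibre such that $f_0,\ldots,f_r$ have no common zero. Such a map is stable and basic of type $\tau$, by construction.

The fibres have genus zero and each $d_v \geqslant 0$, so on each fibre $L$ is globally generated with $H^1=0$. Hence the tuples $(f_1,\ldots,f_r)$ form an open subset of the vector bundle $(\pi_\star L)^{\oplus r}$ over $S$. It is nonempty, because two general sections of $L$ on a fibre have no common zero. Thus $M_\tau$ is the image of an irreducible variety.

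By \eqref{eqn: chart}, the points whose cone is one-dimensional form a dense open subset of $\M \setminus U$ on which the type is locally constant. The irreducible components of this subset are therefore the $M_\rho$.
\end{proof}

The alien $D_{ij}$ corresponds to the following type. A vertex of degree $d$ lies at $0$ and is joined, by an edge of slope $\alpha_i+\alpha_j$, to a vertex of degree $0$ carrying exactly the legs $i$ and $j$. If the edge has length $\ell$, the second vertex lies at $(\alpha_i+\alpha_j)\ell$. The monoid of this type is therefore $\N$, generated by $\ell$.

\subsection{Interior} Let $z=T_1/T_0$ be the coordinate on the source curve for which $(x_1,x_2,x_3)=(\infty,0,1)$. Then $M_{0,n}$ is the open subset of $\Aaff^{n-3}$, with coordinates $x_4,\ldots,x_n$, on which the polynomials
\[ u_{ij} = x_j - x_i, \qquad (i,j) \in P, \]
are all nonzero. Each $u_{ij}$ has degree one. Let
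\[ A = \Aaff^{n-3} \times H^0(\PP^1,\OO(d))^{\oplus r}. \]

\begin{proposition} \label{prop: interior} The interior $U$ is the complement, in the affine space $A$, of the hyperplanes $V(u_{ij})$ for $(i,j) \in P$ and a closed subset of codimension $r$. In particular, the boundary divisors generate $\Cl(\M)$.
\end{proposition}

\begin{proof} Take a family of maps in $U$, over any base. The equality $f^\star H = \sum_i \alpha_i x_i$ gives a unique isomorphism $f^\star \OO(1) \cong \OO(d)$ carrying the equation of $H$ to
\[ f_0 = T_0^{\alpha_1} \prod_{i=2}^n (T_1-x_iT_0)^{\alpha_i}. \]
So $f=[f_0,f_1,\ldots,f_r]$ for unique forms $f_1,\ldots,f_r$ of degree $d$. Conversely, a point of $A$ with distinct markings defines a map in $U$ unless
\[ f_1(x_i) = \cdots = f_r(x_i) = 0 \]
for some $i$ with $\alpha_i>0$. For each $i$, these are $r$ independent linear conditions on every fibre of $A \to \Aaff^{n-3}$. This proves the first statement.

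Since $\Bbbk[A]$ is factorial, every divisor on $\M$ is principal on $U$, and hence is linearly equivalent to a divisor supported on the boundary.
\end{proof}

\section{Relations} \label{sec: relations}

\subsection{Units} \label{sec: units} A \textbf{relation} is a principal divisor on $\M$ supported on the boundary. Equivalently, it is the divisor of a unit on $U$.

A WDVV relation on $\Mn$ is the difference of two boundary points of $\overline{M}_{0,4} \cong \PP^1$, pulled back along a forgetful map. In other words, it is the divisor of a cross-ratio of four markings. Its pullback along the stabilisation morphism $\M \to \Mn$ is the divisor of the same cross-ratio, regarded as a unit on $U$.

\begin{proposition} \label{prop: units} The group of relations is generated by the divisors $\divisor(u_{ij})$ for $(i,j) \in P$. It is also generated by the pullbacks of the WDVV relations.
\end{proposition}

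\begin{proof} Write a unit on $U$ as a quotient of coprime polynomials on $A$. Each irreducible factor of either polynomial cuts out a hypersurface contained in $A \setminus U$. Since $r \geqslant 2$, Proposition~\ref{prop: interior} shows that this hypersurface is one of the $V(u_{ij})$. So the unit is a constant times a Laurent monomial in the $u_{ij}$, which proves the first claim.

Because $x_1=\infty$, the function $(x_a-x_c)/(x_b-x_c)$ is a cross-ratio for any distinct $a,b,c \geqslant 2$. The second claim now follows from the identities
\[ u_{2j} = \frac{x_j-x_2}{x_3-x_2}, \qquad u_{ij} = \frac{x_i-x_j}{x_2-x_j} \cdot u_{2j} \quad (i \geqslant 3). \qedhere \]
\end{proof}

\subsection{Alien divisors} The hyperplane $V(u_{ij})$ and the alien $D_{ij}$ describe the same collision of markings.

\begin{lemma} \label{lem: orders} Let $(i,j),(k,l) \in P$. The order of $u_{ij}$ along $D_{kl}$ is $1$ if $(i,j)=(k,l)$, and $0$ otherwise.
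\end{lemma}

\begin{proof} Let $W \subseteq \Aaff^{n-3}$ be the open set where every $u_{ij}$ other than $u_{kl}$ is nonzero. In $\PP^1 \times W$ the only marking sections which meet are $x_k$ and $x_l$. Blowing up their intersection $z-x_k=u_{kl}=0$ gives a family of stable curves, whose node has local equation
\[ (z-x_k)\, w = u_{kl}. \]
This is a standard chart of $\Mn$: the classifying map $W \to \Mn$ is injective and birational, hence an open embedding. Its image contains every two-component curve separating $x_k,x_l$ from the other markings. Indeed $l \geqslant 4$, so $x_1,x_2,x_3$ remain distinct when the component carrying $x_k,x_l$ is contracted.

At a general point of $D_{kl}$ the source curve has this shape, and it is stable since $n \geqslant 4$. Near this point, the universal curve over $\M$ is therefore pulled back from $W$. So the $u_{ij}$ other than $u_{kl}$ are invertible there, while $u_{kl}$ is a smoothing parameter for the node. Up to a unit, a smoothing parameter is the monomial in \eqref{eqn: chart} given by the edge length $\ell$. Since $\ell$ generates the monoid $\N$ of the alien type, this monomial vanishes to order one along $D_{kl}$.
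\end{proof}

\subsection{Basis} \label{sec: basis} The main theorem now follows by elimination.

\begin{theorem}[Theorem~Y] \label{thm: main} The boundary divisors other than the $D_{ij}$ for $(i,j) \in P$ form a $\Z$-basis of $\Cl(\M)$. The rank is $N(\alpha)-\binom{n-1}{2}+1$, independently of $r$, and the relations among the boundary divisors are generated by the pullbacks of the WDVV relations.
\end{theorem}

\begin{proof} By Proposition~\ref{prop: interior}, any class is represented by a divisor $D$ supported on the boundary. By Proposition~\ref{prop: units}, its representatives supported on the boundary are exactly the divisors
\[ D - \sum_{(i,j) \in P} a_{ij} \divisor(u_{ij}), \qquad a_{ij} \in \Z. \]
For $(i,j) \in P$, let $c_{ij}$ be the coefficient of $D_{ij}$ in $D$. By Lemma~\ref{lem: orders}, its coefficient in the displayed divisor is $c_{ij}-a_{ij}$. So exactly one of these representatives involves none of the $D_{ij}$ with $(i,j) \in P$. This proves the statement about the basis.

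The rank is thus $N(\alpha)-|P|$. By Proposition~\ref{prop: strata}, $N(\alpha)$ counts the types with one-dimensional cone, and the definition of a type does not involve $r$. The last statement is contained in Proposition~\ref{prop: units}.
\end{proof}

\subsection{Picard group} An \textbf{integral piecewise-linear function} $\varphi$ on $\Sigma_{0,\alpha}$ is a choice of integral linear function on each cone, compatible with the face maps. It is determined by its values $\varphi(\rho)$ at the primitive generators of the rays, so we may identify it with the divisor $\sum_\rho \varphi(\rho) D_\rho$.

\begin{theorem}[Theorem~Z] \label{thm: Picard} $\Pic(\M)$ is the group of integral piecewise-linear functions on $\Sigma_{0,\alpha}$, modulo the pullbacks of the WDVV relations.
\end{theorem}

\begin{proof} The stack $\M$ contains the dense open subscheme $U$, so every line bundle has a nonzero rational section. As $\M$ is normal, this identifies $\Pic(\M)$ with the group of Cartier classes in $\Cl(\M)$. By Theorem~\ref{thm: main}, it is the group of Cartier divisors supported on the boundary, modulo the pullbacks of the WDVV relations.

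Consider a divisor $\sum_\rho a_\rho D_\rho$ near a point of type $\tau$. It is the pullback of a toric divisor along \eqref{eqn: chart}, and the Cartier condition is local in the smooth topology. By the toric criterion \cite[Section~3.3]{Ful}, it is Cartier at this point exactly when some integral linear function on $\sigma_\tau$ takes the value $a_\rho$ at the primitive generator of each ray of type $\rho$. Such a function is unique, so these functions agree along faces. Every type occurs, by Proposition~\ref{prop: strata}. Hence the divisor is Cartier if and only if it comes from an integral piecewise-linear function on $\Sigma_{0,\alpha}$.
\end{proof}

\begin{thebibliography}{KNSZ24}
\footnotesize

\bibitem[AC14]{AC} D.~Abramovich and Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs II. \emph{Asian J. Math.} 18 (2014).

\bibitem[ACGS20]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert. Decomposition of degenerate Gromov--Witten invariants. \emph{Compos. Math.} 156 (2020).

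\bibitem[BS23]{BS} Y.~Bae and J.~Schmitt. Chow rings of stacks of prestable curves II. \emph{J. Reine Angew. Math.} 800 (2023). arXiv:2107.09192.

\bibitem[Che14]{Chen} Q.~Chen. Stable logarithmic maps to Deligne--Faltings pairs I. \emph{Ann. of Math.} 180 (2014).

\bibitem[Dev24]{Dev} P.~Devkota. Cohomology of moduli space of multiscale differentials in genus $0$. arXiv:2410.21431.

\bibitem[Ful93]{Ful} W.~Fulton. \emph{Introduction to toric varieties}. Princeton University Press, 1993.

\bibitem[GS13]{GS} M.~Gross and B.~Siebert. Logarithmic Gromov--Witten invariants. \emph{J. Amer. Math. Soc.} 26 (2013). arXiv:1102.4322.

\bibitem[Kat00]{Kato} F.~Kato. Log smooth deformation and moduli of log smooth curves. \emph{Internat. J. Math.} 11 (2000).

\bibitem[KNSZ24]{KNSZ} P.~Kennedy-Hunt, N.~Nabijou, Q.~Shafi and W.~Zheng. Divisors and curves on logarithmic mapping spaces. \emph{Selecta Math.} 30 (2024). arXiv:2209.00630.

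\bibitem[New26]{New} W.~C.~Newman. Chow rings of moduli spaces of genus $0$ curves with collisions. arXiv:2601.16415.

\bibitem[Ogu18]{Ogus} A.~Ogus. \emph{Lectures on logarithmic algebraic geometry}. Cambridge University Press, 2018.

\bibitem[Pan99]{Pan} R.~Pandharipande. Intersections of $\Q$-divisors on Kontsevich's moduli space $\overline{M}_{0,n}(\PP^r,d)$ and enumerative geometry. \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem[Pet14]{Pet} D.~Petersen. The structure of the tautological ring in genus one. \emph{Duke Math. J.} 163 (2014).

\end{thebibliography}

\end{document}
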